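# Lusztig data of Kashiwara–Nakashima tableaux for all reduced words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang and Kwon described the embedding of Kashiwara–Nakashima tableaux of type D into Lusztig data for one special family of reduced words. We give a closed combinatorial formula for this embedding for every reduced word, in types B, C and D. We also give a closed formula for its inverse and explicit inequalities for its image. The main tool is a poset of *marked columns*. It indexes a basis of $\bigwedge^k\mathbb R^{2n}$ on which the Chevalley generators of $\mathfrak{so}_{2n}$ act by nonnegative matrices.

## 1. Introduction

Each reduced word $\mathbf i$ of the longest Weyl group element $w_0$ gives a crystal embedding $B(\lambda)\hookrightarrow \mathbf B_{\mathbf i}\otimes T_\lambda$, where $\mathbf B_{\mathbf i}=\mathbb Z_{\ge0}^N$ is the crystal of $\mathbf i$-Lusztig data. The problem is to describe this embedding when $B(\lambda)$ is realized by Kashiwara–Nakashima (KN) tableaux [KN].

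**Previous results.** Kwon [Kw] (types B, C) and Jang–Kwon [JK] (type D) solved the problem for special words $\mathbf i$ adapted to the Levi subalgebra of type $A_{n-1}$. They used jeu de taquin and RSK.

For arbitrary $\mathbf i$, the Lusztig datum can be computed recursively by applying crystal operators [MG, BGK]. The general non-recursive formulas of Berenstein–Zelevinsky [BZ] and Biane–Bougerol–O'Connell [BBO] are minima over *trails*. Trails are defined by the nonvanishing of matrix coefficients in fundamental representations. In type D these coefficients involve cancellations in the usual wedge basis, so the formulas are not combinatorial rules.

String cones, which are governed by trails, have path descriptions for all reduced words in type A [GP] and in types B and C [CFL]. In type D, the best result I know is the algorithm of Kanakubo–Koshevoy–Nakashima [KKN]. For any reduced word of $w_0$, it recursively generates the trails between one particular pair of extremal weights in each fundamental representation.

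**What is new.**

* Theorem 1 removes the restriction on $\mathbf i$ in [JK] and [Kw]. It gives the embedding, its inverse and its image, without using crystal operators, braid moves or matrix coefficients.
* Theorem 2 is a combinatorial Greene theorem for types B, C and D, for every Weyl group element.
* Theorem 3 describes the trails non-recursively, for arbitrary words and arbitrary extremal endpoints.

The main work is in type D, since in types B and C the wedge basis is already positive. The results are closed formulas; no gain in running time is claimed.

## 2. Statements

Let $\mathfrak g$ be of type $B_n$, $C_n$ or $D_n$. Weights and coweights lie in $\mathbb R^n$, with orthonormal basis $\mathbf e_1,\dots,\mathbf e_n$. The simple roots are $\alpha_i=\mathbf e_i-\mathbf e_{i+1}$ for $i<n$, together with $\alpha_n=\mathbf e_n$, $2\mathbf e_n$, $\mathbf e_{n-1}+\mathbf e_n$ respectively. Let $W$ be the Weyl group and let $\varpi_k$ be the fundamental **co**weights.

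A *word* is a tensor product $b=b_1\otimes\dots\otimes b_d$, in Kashiwara's convention, of elements of the vector crystal or the spin crystals of $\mathfrak g$. Each factor is determined by its weight. The *steps* $\mu_1,\dots,\mu_p$ of $b$ are the weights of its factors, in order. The one exception is the letter $0$ in type B, which contributes the two steps $-\mathbf e_n/2,\ \mathbf e_n/2$.

A *model* of $B(\lambda)$ is a connected crystal of words with highest weight $\lambda$. The reading words of KN tableaux form a model, in the convention of either [KN] or [JK]. So does the spinor model in [JK].

### The posets $P_k$

Order the letters by $1<\dots<n<\bar n<\dots<\bar1$. Put $|a|=|\bar a|=a$, $\operatorname{wt}a=\mathbf e_a$ and $\operatorname{wt}\bar a=-\mathbf e_a$. A *column* is an increasing sequence $x_1<\dots<x_k$, with $x_r$ in *row* $r$. Its weight is the sum of the weights of its letters. An *$i$-move* turns one column into another by replacing a single letter $x$ by a letter of weight $\operatorname{wt}x-\alpha_i^\vee$.

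For $1\le k\le n$ we define a set $P_k$ with weights, an order $\le$, and coloured arrows.

**(B)** Let $\mathfrak g=B_n$. Then $P_k$ consists of all columns of height $k$, ordered entrywise. The $i$-arrows are the $i$-moves.

**(C)** Let $\mathfrak g=C_n$ and $k<n$. The definition is the same, with an extra letter $0$ of weight zero between $n$ and $\bar n$. (The alphabets are those of the Langlands dual algebra.)

**(S)** Let $\mathfrak g=C_n$ and $k=n$, or $\mathfrak g=D_n$ and $k\ge n-1$. Then $P_k=W\varpi_k$ and $\operatorname{wt}X=X$. The $i$-arrows are $X\to X-\alpha_i^\vee$. We put $X\le Y$ if $X-Y$ is a sum of simple coroots.

**(D)** Let $\mathfrak g=D_n$ and $k\le n-2$. For $0\le a\le n$, the *$a$-block* of a column is the set of rows $r$ with $|x_r|>a$. The column is *admissible* if every $a$-block has at most $n-a$ rows. The level $a$ is *full* if its block has exactly $n-a$ rows. In particular, level $n$ is always full.

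A *marked column* is an admissible column with a sign $\chi(a)=\pm1$ at each full level, subject to
$$\chi(n)=(-1)^{\#\text{barred letters}},\qquad \chi(a)=\chi(a+1)\ \text{ if $a$ and $a+1$ are both full}.$$
Let $P_k$ be the set of marked columns of height $k$. Put $X\le X'$ if

* **(O1)** $x_r\le x'_r$ for all $r$, and
* **(O2)** $\chi(a)=\chi'(a)$ whenever $a<n$ is full in both columns with the same $a$-block.

There is an $i$-arrow $X\to Y$ if an $i$-move takes the column of $X$ to that of $Y$, and the marks agree at all levels $a<n$ that are full in both.

In every case, each $\gamma\in W\varpi_k$ is the weight of a unique element $X_\gamma$. (In case (D) its full levels form an interval ending at $n$, so its marks are forced.) The minimum of $P_k$ is $O=X_{\varpi_k}$, and the maximum is $X_{w_0\varpi_k}$.

For a sequence $\mathbf i=(i_1,\dots,i_r)$, an *$\mathbf i$-walk with multiplicities* $m_1,\dots,m_r\ge0$ is a directed path in $P_k$ consisting of $m_1$ arrows of colour $i_1$, then $m_2$ arrows of colour $i_2$, and so on.

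For a word $b$ with steps $\mu_1,\dots,\mu_p$ and $\gamma\in W\varpi_k$, define
$$M_\gamma(b)=\min\Big\{\sum_{s=1}^p\langle\operatorname{wt}X_s,\mu_s\rangle\ :\ X_1\le\dots\le X_p\le X_\gamma\text{ in }P_k\Big\}.$$

### Results

**Theorem 1.** Fix a model of $B(\lambda)$ and any reduced word $\mathbf i=(i_1,\dots,i_N)$ of $w_0$. Put $w_l=s_{i_1}\cdots s_{i_l}$, the empty product being the identity, and $\beta_l=w_{l-1}\alpha_{i_l}$.

**(a) The embedding.** The $\mathbf i$-Lusztig datum $(c_1,\dots,c_N)$ of $b$ is
$$c_l=-M_{w_{l-1}\varpi_{i_l}}(b)-M_{w_l\varpi_{i_l}}(b)-\sum_{j\ne i_l}\langle\alpha_j,\alpha_{i_l}^\vee\rangle\,M_{w_l\varpi_j}(b).$$

**(b) The inverse.** Let $\nu_1,\dots,\nu_q$ be the steps of the first $t$ factors of the lowest weight element of the model. The element $b$ with Lusztig datum $c$ satisfies
$$\langle\varpi_k,\operatorname{wt}b_1+\dots+\operatorname{wt}b_t\rangle=\max\Big(\sum_{s=1}^q\langle\operatorname{wt}Z_s,\nu_s\rangle-\sum_{l=1}^N m_lc_l\Big).$$
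The maximum is over all chains $Z_0\ge Z_1\ge\dots\ge Z_q$ in $P_k$ and all $\mathbf i$-walks from $O$ to $Z_0$, with multiplicities $m_l$. As $k$ and $t$ vary, this determines every factor of $b$.

**(c) The image.** A vector $c\in\mathbb Z_{\ge0}^N$ is the Lusztig datum of an element of $B(\lambda)$ if and only if
$$\sum_{l=1}^N\big(\langle\beta_l,\varpi_k\rangle-m_l\big)c_l\le\langle\lambda,\alpha_k^\vee\rangle$$
for every $k$ and every $\mathbf i$-walk in $P_k$ from $O$ to $X_{w_0s_k\varpi_k}$. Here $w_0$ is the longest element.

The map $\Xi_\lambda$ of [JK] is the map in (a) for $\mathfrak g=D_n$ and their word $\mathbf i_0$.

**Theorem 2.** Let $b$ be any word, let $w=s_{j_1}\cdots s_{j_r}$ be reduced, and put $\gamma=w\varpi_k$. Then
$$\langle\varpi_k,\operatorname{wt}(\tilde e_{j_r}^{\max}\cdots\tilde e_{j_1}^{\max}b)\rangle=\max_{X_\gamma\ge X_1\ge\dots\ge X_p}\ \sum_s\langle\operatorname{wt}X_s,\mu_s\rangle,\tag{1}$$
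$$\langle\varpi_k,\operatorname{wt}(\tilde f_{j_r}^{\max}\cdots\tilde f_{j_1}^{\max}b)\rangle=M_\gamma(b).\tag{2}$$

For the longest element, (1) gives the highest weight of the component of $b$, that is, the shape of its insertion tableau.

Let $E_i,F_i$ be the Chevalley generators of the dual algebra $\mathfrak g^\vee$. An *$\mathbf i$-trail* from $\gamma$ to $\delta$ in $V(\varpi_k)$ is a vector $(m_l)$ such that $E_{i_1}^{m_1}\cdots E_{i_r}^{m_r}$ is a nonzero map from the $\delta$-weight space to the $\gamma$-weight space [BZ, Def. 2.1].

**Theorem 3.** For any sequence $\mathbf i$ and any $\gamma,\delta\in W\varpi_k$, the $\mathbf i$-trails from $\gamma$ to $\delta$ are exactly the multiplicity vectors of the $\mathbf i$-walks from $X_\gamma$ to $X_\delta$.

Thus the string cone inequalities [BZ, Thm. 3.10] and the tensor product rules [BZ, Thms. 2.2, 2.3] become explicit combinatorial rules in type D, for every reduced word.

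**Example (the marks are necessary).** In $D_4$, take $b=4\otimes\bar3$ and $\gamma=s_4s_2s_3s_1s_2\varpi_2$. Then $X_\gamma=(\bar4,\bar3)$. A chain of value $-2$ would need $X_2=(3,\bar4)$, which (O1) alone allows. But level $2$ is full in both $(3,\bar4)$ and $(\bar4,\bar3)$, with opposite marks, so (O2) excludes it. Hence $M_\gamma(b)=-1$, attained at $X_1=X_2=(2,\bar4)$. This agrees with (2), since the lowering operators take $b$ to $4\otimes\bar1$.

## 3. The order is generated by the arrows

**Lemma 4.** In $P_k$, we have $X\le X'$ if and only if there is a directed path from $X$ to $X'$.

*Proof.* In cases (B) and (C), the moves replace a letter by its successor. If $X<X'$, we can do this in the last row where they differ, and then repeat.

In case (S), let $X-X'=\sum d_i\alpha_i^\vee\neq0$ with all $d_i\ge 0$. Choose $i$ with $d_i>0$ and $\langle X-X',\alpha_i\rangle>0$. Since $\varpi_k$ is minuscule, either $\langle X,\alpha_i\rangle=1$ or $\langle X',\alpha_i\rangle=-1$. So an $i$-arrow leaves $X$ or enters $X'$, and we induct on $\sum d_i$.

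Now consider case (D). An arrow $X\to Y$ clearly gives $X\le Y$.

The relation $\le$ is transitive. Suppose that $X\le X'\le X''$, and that $a<n$ is full in $X$ and $X''$ with the same block. By (O1), this block is contained in the $a$-block of $X'$. By admissibility the two blocks are equal. Hence $\chi(a)=\chi'(a)=\chi''(a)$.

It remains to show that if $X\le X'$ and $X\ne X'$, then there is an arrow $X\to Y$ with $Y\le X'$. By (O2), the underlying columns differ. Let $r$ be the last row where they differ, and put $x=x_r$ and $x'=x'_r$. We will replace $x$ by a letter $y$ with $x<y\le x'$. This produces a column satisfying (O1), because the rows below $r$ agree.

*Case 1: $x\ge n$.* The pair $(x,x')=(n,\bar n)$ is impossible. Indeed, level $n-1$ would be full in both columns with block $\{r\}$, and the numbers of barred letters would differ by one. This contradicts (O2).

Let $y$ be the barred letter with $|y|=|x|-1$. Then $y\le x'$. One block shrinks and the others are unchanged. Keep the marks at the levels below $n$ that remain full. The sign $\chi(n)$ changes only if $x=n$, and then level $n-1$ is no longer full. So $Y$ is a marked column, and (O2) is inherited from $X$.

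In the remaining cases $x=a$ is unbarred, with $a<n$. If $a<n-1$, take $y=a+1$. If $a=n-1$, we choose $y\in\{n,\bar n\}$ below. Only the $a$-block changes, and it gains row $r$. We keep the marks at all levels other than $a$ and $n$.

*Case 2: $|x'|>a$.* If $a=n-1$, take $y=x'$. For every $e\ge a-1$, the $e$-block of $Y$ lies in rows $\ge r$. Since $|y|\le|x'|$, it is contained in the $e$-block of $X'$. Hence $Y$ is admissible, and each level $e\ge a-1$ that is full in $Y$ is full in $X'$ with the same block.

For such a level with $e\ne a,n$, condition (O2) for $X\le X'$ gives $\chi_Y(e)=\chi'(e)$. If $a=n-1$, then $Y$ and $X'$ have equally many barred letters, so also $\chi_Y(n)=\chi'(n)$. Therefore, if $a$ is full in $Y$, the choice $\chi_Y(a)=\chi'(a)$ is compatible with the neighbouring marks. It also gives $Y\le X'$.

*Case 3: $x'\ge\bar a$.* The $a$-block of $Y$ is $\{r\}$. So $Y$ is admissible, and $a$ is full only if $a=n-1$. In that case the two choices of $y$ give opposite values of $\chi_Y(n-1)=\chi_Y(n)$. Choose the one that agrees with $\chi(n-2)$ if level $n-2$ is full, and either one otherwise. Row $r$ is not in the $a$-block of $X'$, so (O2) imposes nothing at level $a$. Hence $Y\le X'$. ∎

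## 4. A positive basis

**Proposition 5.** There is a real $\mathfrak g^\vee$-module $U_k$ with an inner product and an orthogonal basis $(u_X)_{X\in P_k}$ such that $u_X$ has weight $\operatorname{wt}X$, the operator $E_i$ is adjoint to $F_i$, and
$$F_iu_X=\sum_{i\text{-arrows }X\to Y}\kappa_{XY}\,u_Y\qquad\text{with all }\kappa_{XY}>0.\tag{3}$$
In case (D), $U_k=\bigwedge^k\mathbb R^{2n}$ and $\kappa_{XY}\in\{\frac12,1,2\}$.

*Proof.* In case (S), take the spin module with its standard basis, in which all coefficients are $1$.

Otherwise let $V$ be the vector representation of $\mathfrak g^\vee$, with an orthonormal basis $(v_x)$ indexed by the letters. We have $F_iv_x=v_y$ if $\operatorname{wt}y=\operatorname{wt}x-\alpha_i^\vee$, and $F_iv_x=0$ if there is no such $y$. The exception is $F_n$ in case (C), whose coefficients are $\sqrt2$. In all cases $E_i$ is the transpose of $F_i$.

Put $U_k=\bigwedge^kV$. For a column $S$, let $v_S$ be the wedge product in increasing order. In cases (B) and (C), moves join consecutive letters, so no signs arise and we take $u_S=v_S$.

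In case (D), the operator $F_n$ has negative entries in this basis. The following change of basis is modelled on the orbifold folding of type A height models into type D ones [FG].

**Heights.** For any column $S$, admissible or not, put
$$h_a(S)=n-a-\#\{x\in S:|x|>a\}\qquad(0\le a\le n).$$
Then $h_0=n-k>0$, $h_n=0$, and $h_a-h_{a-1}=\#(S\cap\{a,\bar a\})-1$.

So a column is the same as a weight $\mu\in\{0,\pm1\}^n$ together with a path $h$ from $n-k$ to $0$. The $a$-th step of $h$ is flat if $\mu_a\ne0$, and is $\pm1$ if $\mu_a=0$. The column is admissible if and only if $h\ge0$, and its full levels are then the zeros of $h$.

**The basis.** A *lift* of a marked column $X$ is a column $S$ of the same weight with $|h_a(S)|=h_a(X)$ for all $a$. Each step of $h(S)$ between the heights $0$ and $-1$ has one endpoint $a$ at height $0$. Let $\operatorname{sgn}_X(S)$ be the product of $\chi(a)$ over all such steps, and define
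$$u_X=\sum_{S\text{ a lift of }X}\operatorname{sgn}_X(S)\,v_S.$$

Fix an admissible column. Suppose it has $\rho$ *excursions*, meaning pairs of consecutive zeros $a<a'$ of $h$ with $a'>a+1$. A lift is obtained by reflecting any subset of the excursions. Its sign is the product of $\chi(a)\chi(a')$ over the reflected ones. Markings correspond bijectively to choices of the $\rho$ signs $\chi(a)\chi(a')$.

The resulting coefficient matrix is therefore the character table of $(\mathbb Z/2)^\rho$. Every column is a lift of exactly one admissible column. Hence the $u_X$ form an orthogonal basis.

**The action of $F_i$ for $i<n$.** The $i$-moves of $S$ produce exactly the columns of weight $\mu-\alpha_i^\vee$ whose heights agree with those of $S$ away from level $i$. The vector $F_iv_S$ is the sum of the corresponding wedge vectors.

Similarly, $X\to Y$ is an $i$-arrow exactly when the weight drops by $\alpha_i^\vee$ and the heights and marks agree away from level $i$. Both sides of (3) vanish unless $(\mu_i,\mu_{i+1})$ is one of the following.

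*(i) $(1,0)$ or $(0,-1)$.* The move interchanges a flat step and a slanted step. There is exactly one $Y$, and the lifts of $X$ and $Y$ correspond. Their signs agree, because marks are constant along flat steps. So $F_iu_X=u_Y$.

*(ii) $(1,-1)$.* The path $h(X)$ has two flat steps at some height $\eta$. In each lift, $F_i$ replaces the two flat steps by an upward or a downward spike. The two steps of a spike contribute equal signs, so their product is $1$.

* If $\eta\ge2$, there are two elements $Y$, each with coefficient $1$.
* If $\eta=0$, there is one $Y$. Its lifts account for both spikes, and its coefficient is $1$.
* If $\eta=1$, the spike to height $2$ gives one $Y$ with coefficient $1$. The spike to height $0$ gives two elements $Y^\pm$, according to the new mark. The sign of a lift $S'$ of $Y^\pm$ is independent of the new mark if $h_{i-1}(S')=h_{i+1}(S')$, and is proportional to it otherwise. Only lifts of the first kind occur in $F_iu_X$. Their contribution is therefore $\frac12(u_{Y^+}+u_{Y^-})$.

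*(iii) $(0,0)$.* The operator $F_i$ kills the lifts with $h_{i-1}\ne h_{i+1}$, and flattens the spike in the others.

* If $h_{i-1}(X)\ne h_{i+1}(X)$, then $F_iu_X=0$ and there is no arrow.
* If $h_{i-1}(X)=h_{i+1}(X)\ge1$, there is one $Y$. The surviving lifts correspond bijectively to the lifts of $Y$, with the same signs. So $F_iu_X=u_Y$.
* If both heights are $0$, each flattened path comes from two lifts, with total factor $1+\chi(i-1)\chi(i+1)$. If the marks differ, this is $0$, and there is no arrow because the flattened column would violate the marking rule. If they agree, there is one $Y$ and $F_iu_X=2u_Y$.

**The action of $F_n$.** Let $\sigma$ exchange $v_n$ and $v_{\bar n}$, so that $F_n=\sigma F_{n-1}\sigma$. On $P_k$, let $\sigma$ exchange the letters $n$ and $\bar n$ and negate the marks at all levels $a<n$. This involution preserves the marking rules, and it exchanges the $(n-1)$-arrows with the $n$-arrows. So it suffices to show that $\sigma u_X=u_{\sigma X}$.

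Every lift has an even number of steps between $0$ and $-1$.

If level $n-1$ is full, then each lift contains exactly one of $n,\bar n$, so $\sigma v_S=v_{\sigma S}$. All marks, including $\chi(n)$, are negated. Hence the signs of the lifts are unchanged.

If level $n-1$ is not full, then all marks except $\chi(n)$ are negated. So the sign of a lift $S$ changes exactly when $h_{n-1}(S)=-1$, that is, when $S$ contains both $n$ and $\bar n$. For these lifts $\sigma v_S=-v_S$. The other lifts contain neither letter, so $\sigma v_S=v_S$. ∎

By adjointness and orthogonality, $E_iu_Y$ is a combination of the $u_X$ over all $i$-arrows $X\to Y$, again with positive coefficients.

**Proof of Theorem 3.** The vector $u_O$ generates a copy of $V(\varpi_k)$. Its extremal weight spaces are spanned by the vectors $u_{X_\gamma}$. By positivity, $u_{X_\gamma}$ occurs in $E_{i_1}^{m_1}\cdots E_{i_r}^{m_r}u_{X_\delta}$ exactly when there is an $\mathbf i$-walk from $X_\gamma$ to $X_\delta$ with multiplicities $m_l$. ∎

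## 5. A formula for iterated reflections

For a word $b$, let $\pi_b:[0,d]\to\mathbb R^n$ be the piecewise linear path from $0$ that follows the steps of $b$. Each factor is traversed in unit time at constant speed. For a continuous path $\pi$ from $0$ and a real number $c\ge0$, put
$$(R_i^c\pi)(t)=\pi(t)+\max\Big(0,\,-c-\min_{s\le t}\langle\pi(s),\alpha_i^\vee\rangle\Big)\alpha_i .$$
For integers $0\le c\le\varepsilon_i(b)$ we have
$$R_i^c\pi_b=\pi_{b'},\qquad\text{where } b'=\tilde e_i^{\,\varepsilon_i(b)-c}\,b.\tag{4}$$

This is the signature rule. The function $\langle\pi_b,\alpha_i^\vee\rangle$ has a unit descent for each $-$ in the $i$-signature of $b$, and a unit ascent for each $+$. Elsewhere it is constant, except for an upward bump at each letter $0$ when $i=n-1$; these bumps do not affect minima. The unmatched signs $-$ are the descents to new minima. Both sides of (4) reflect all but the first $c$ of these descents.

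**Proposition 6.** Let $\nu_1,\dots,\nu_q$ be the steps of the first $t$ factors of a word $b$. For any sequence $\mathbf i=(i_1,\dots,i_r)$ and any $c_1,\dots,c_r\ge0$,
$$\big\langle\varpi_k,(R_{i_1}^{c_1}\cdots R_{i_r}^{c_r}\pi_b)(t)\big\rangle=\max\Big(\sum_{s=1}^q\langle\operatorname{wt}Z_s,\nu_s\rangle-\sum_{l=1}^r m_lc_l\Big).$$
The maximum is over all chains $Z_0\ge\dots\ge Z_q$ in $P_k$ and all $\mathbf i$-walks from $O$ to $Z_0$.

The proof uses the method of [BBO] and [Ch]: lift the path to a Borel subgroup, then apply Laplace's method.

*Proof.* We work in $U_k$. Put $E=\sum_jE_j$, and let $H(\nu)u_X=\langle\operatorname{wt}X,\nu\rangle u_X$. Then
$$[H(\nu),F_i]=-\langle\nu,\alpha_i^\vee\rangle F_i,\qquad [E,F_i]=H(\alpha_i).$$
For a piecewise $C^1$ path $\pi$ from $0$, let $g_\pi$ be the solution of $g'=(H(\pi')+E)g$ with $g(0)=1$.

*Step 1: an exact identity.* For $x>0$, put
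$$\psi(t)=1+x\int_0^te^{-\langle\pi(s),\alpha_i^\vee\rangle}ds,\qquad y=\psi'/\psi,\qquad T_i^x\pi=\pi+(\log\psi)\,\alpha_i .$$
Let $\tilde g=e^{-yF_i}g_\pi e^{xF_i}$. Then $\tilde g(0)=1$, and the commutation relations give
$$\tilde g'\tilde g^{-1}=H(\pi'+y\alpha_i)+E-\big(y'+y\langle\pi',\alpha_i^\vee\rangle+y^2\big)F_i .$$
The coefficient of $F_i$ vanishes, because $\psi''=-\langle\pi',\alpha_i^\vee\rangle\psi'$. Hence
$$g_\pi e^{xF_i}=e^{yF_i}g_{T_i^x\pi}.$$

Write $[u_O]v$ for the coefficient of $u_O$ in $v$. No arrow ends at $O$, so $Eu_O=0$ and $[u_O]$ vanishes on the image of each $F_i$. Iterating the last identity gives
$$[u_O]\;g_\pi(t)\,e^{x_rF_{i_r}}\cdots e^{x_1F_{i_1}}u_O=\exp\big\langle\varpi_k,(T_{i_1}^{x_1}\cdots T_{i_r}^{x_r}\pi)(t)\big\rangle.\tag{5}$$
Take $\pi=L\pi_b$ and $x_l=e^{-Lc_l}$. We apply $L^{-1}\log$ to both sides and let $L\to\infty$.

*Step 2: the right side.* Let $\pi$ be a continuous path from $0$, and let $c\ge0$. By Laplace's method,
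$$L^{-1}\log\Big(1+\int_0^te^{-L(c+\langle\pi(s),\alpha_i^\vee\rangle)}ds\Big)\longrightarrow\max\Big(0,-c-\min_{s\le t}\langle\pi(s),\alpha_i^\vee\rangle\Big).$$
The convergence is uniform in $t$, since the functions are monotone and the limit is continuous. The left side is also Lipschitz in $\pi$ for the supremum norm, with a constant independent of $L$.

So if $\pi_L\to\pi$ uniformly, then $L^{-1}T_i^{\exp(-Lc)}(L\pi_L)\to R_i^c\pi$ uniformly. By induction on $r$, the right side of (5) yields the left side of the proposition.

*Step 3: the left side.* We have $g_{L\pi_b}(t)=G_q\cdots G_1$, where $G_s=\exp(LH(\nu_s)+\tau_sE)$ and $\tau_s>0$ is the duration of step $s$. Use the expansion
$$e^{A+B}=\sum_{j\ge0}\ \int_{\substack{\theta_0+\dots+\theta_j=1\\ \theta\ge0}}e^{\theta_jA}B\cdots Be^{\theta_0A}\,d\theta .$$
It expresses the coefficient of $u_Y$ in $G_su_X$ as a finite sum over the directed paths $Y=Y_0\to\dots\to Y_j=X$. Each term is a positive constant, independent of $L$, times
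$$\int\exp\Big(L\sum_a\theta_a\langle\operatorname{wt}Y_a,\nu_s\rangle\Big)d\theta.$$
By Lemma 4, this coefficient is zero unless $Y\le X$. If $Y\le X$, its exponential growth rate is $\max_{Y\le Z\le X}\langle\operatorname{wt}Z,\nu_s\rangle$.

By (3), the coefficient of $u_{Z_0}$ in $e^{x_rF_{i_r}}\cdots e^{x_1F_{i_1}}u_O$ is a sum over the $\mathbf i$-walks from $O$ to $Z_0$. Each term is a positive constant times $e^{-L\sum m_lc_l}$.

All terms are positive, so the growth rate of the left side of (5) is the largest growth rate of a term. Since $O$ is the minimum of $P_k$, this is the stated maximum. ∎

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 2.** Apply (4) and Proposition 6 with $\mathbf i=(j_r,\dots,j_1)$, all $c_l=0$, and $t=d$. The left side of (1) becomes a maximum over chains $Z_0\ge\dots\ge Z_p$, where $Z_0$ is the endpoint of a $(j_r,\dots,j_1)$-walk from $O$.

The standard description of Demazure modules [Ka, §3.2] gives
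$$\operatorname{span}\{F_{j_1}^{a_1}\cdots F_{j_r}^{a_r}u_O : a_l\ge0\}=U(\mathfrak n^+)\,u_{X_\gamma},$$
where $\mathfrak n^+$ is generated by the $E_i$. Consider which basis vectors $u_X$ occur in elements of this space. By positivity, the left side shows that they are indexed by the endpoints of the walks above. By positivity and Lemma 4, the right side shows that they are indexed by the $X\le X_\gamma$. So $Z_0$ ranges exactly over the elements $\le X_\gamma$. This proves (1).

For (2), let $b^\dagger$ be obtained from $b$ by reversing the factors and replacing each by the element of opposite weight. The involution $\dagger$ negates weights and exchanges $\tilde e_i$ with $\tilde f_i$. The steps of $b^\dagger$ are $-\mu_p,\dots,-\mu_1$. So (1) for $b^\dagger$ is (2) for $b$. ∎

**Proof of Theorem 1.** We use the following formula of Morier-Genoud [MG, §3]; see also [BGK]. Let $b'\in B(\lambda')$ have string datum $(t_l)$ along $\mathbf i$. Consider the bijection $B(\lambda')\to B(-w_0\lambda')$ that exchanges $\tilde e_i$ and $\tilde f_i$. Then the $l$-th Lusztig coordinate of the image of $b'$ is
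$$\langle\lambda',\alpha_{i_l}^\vee\rangle-t_l-\sum_{j>l}\langle\alpha_{i_j},\alpha_{i_l}^\vee\rangle t_j .$$
This number equals $\varphi_{i_l}(\tilde e_{i_{l-1}}^{\max}\cdots\tilde e_{i_1}^{\max}b')$.

For $b\in B(\lambda)$, put $b^{(0)}=b$ and $b^{(l)}=\tilde f_{i_l}^{\max}b^{(l-1)}$. Then $b^{(N)}$ is the lowest weight element, and the formula says that
$$c_l=\varepsilon_{i_l}(b^{(l-1)}).\tag{6}$$

(a) By (2), $\operatorname{wt}b^{(l)}=\sum_jM_{w_l\varpi_j}(b)\,\alpha_j$. Put $i=i_l$. Comparing the weights of $b^{(l-1)}$ and $b^{(l)}$ gives
$$\varphi_i(b^{(l-1)})=M_{w_{l-1}\varpi_i}(b)-M_{w_l\varpi_i}(b).$$
By (6), $c_l=\varphi_i(b^{(l-1)})-\langle\operatorname{wt}b^{(l-1)},\alpha_i^\vee\rangle$. Substitute the two preceding formulas and use $w_{l-1}\varpi_j=w_l\varpi_j$ for $j\ne i$. This gives (a).

(b) The element $b^{(l-1)}$ lies on the $i_l$-string of $b^{(l)}$. By (4) and (6), $\pi_{b^{(l-1)}}=R_{i_l}^{c_l}\pi_{b^{(l)}}$. Hence
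$$\pi_b=R_{i_1}^{c_1}\cdots R_{i_N}^{c_N}\pi_{b^{(N)}}.$$
Now apply Proposition 6 to $b^{(N)}$.

(c) We use three known facts.

1. An element $z\in B(\infty)$ comes from $B(\lambda)$ if and only if $\varepsilon_k(z^*)\le\langle\lambda,\alpha_k^\vee\rangle$ for all $k$. Here $*$ is Kashiwara's involution.
2. If $z$ has $\mathbf i$-Lusztig datum $c$, then $z^*$ has datum $(c_N,\dots,c_1)$ for $\mathbf i'=(i_N^*,\dots,i_1^*)$, where $\alpha_{i^*}=-w_0\alpha_i$ [BZ, Prop. 3.3(iii)]. The root sequence of $\mathbf i'$ is $\beta_N,\dots,\beta_1$.
3. An element with $\mathbf i'$-Lusztig datum $c'$ satisfies
$$\varepsilon_k=\max\sum_l\big(\langle\beta'_l,\varpi_k\rangle-m'_l\big)c'_l.$$
Here $(\beta'_l)$ is the root sequence of $\mathbf i'$, and $m'$ runs over the $\mathbf i'$-trails from $s_k\varpi_k$ to $w_0\varpi_k$ [BZ, Thm. 3.8].

Conjugation by a lift of $w_0$ turns $E_{i^*}$ into a nonzero multiple of $F_i$. So, with $m_l=m'_{N+1-l}$, the trail condition in fact 3 says that $F_{i_N}^{m_N}\cdots F_{i_1}^{m_1}u_O$ is nonzero and has weight $w_0s_k\varpi_k$. By (3), this holds exactly when $(m_l)$ is the multiplicity vector of an $\mathbf i$-walk from $O$ to $X_{w_0s_k\varpi_k}$. Facts 1–3 now give (c). ∎
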